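\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiter\cl{\langle}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\Longrightarrow}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\pal}{\mathrm{pal}}

\title{The Exact Size of Optimal Reverse-Complement and\\ Palindromic Duplication-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of optimal codes that correct any number of reverse-complement or palindromic duplications of length $k\geq 2$, for every alphabet size $q$ and every code length $n$. The best previous upper bound was doubly exponential in $k$; for fixed $q$, the true size is $(1+o(1))q^k$. We characterize the pairs of strings that have a common descendant, and construct optimal codes with a linear-time decoder. We then show that, for fixed $q$ and $n\geq 2k$, $\Theta(n/\log k)$ duplications are necessary and sufficient to force the code size down to this value. Finally, we extend the exact solution to channels that mix both types of duplication and several duplication lengths.
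\end{abstract}

\section{Introduction}

Data written into the genome of a living cell is copied at every cell division, and copying errors accumulate over the generations. One such error is duplication, in which a segment of the strand is followed by an extra, possibly modified, copy of itself. In a \emph{tandem duplication} the copy is exact. In a \emph{palindromic duplication} it is written backwards, as in
\[
\mathsf{CATTGA}\der\mathsf{CATT}\underline{\mathsf{TTA}}\mathsf{GA}.
\]
In a \emph{reverse-complement duplication} it is written backwards with $\mathsf A\leftrightarrow\mathsf T$ and $\mathsf C\leftrightarrow\mathsf G$ exchanged, as in
\[
\mathsf{CATTGA}\der\mathsf{CATT}\underline{\mathsf{AAT}}\mathsf{GA}.
\]
Since the number of generations is not known in advance, it is natural to ask how many messages can survive an unlimited number of duplications.

String-duplication systems go back to Farnoud, Schwartz, and Bruck~\cite{FSB16}. Jain et al.~\cite{JFSB17} found optimal codes for any number of tandem duplications of a fixed length. Codes for one palindromic duplication appear in~\cite{LWY19}, and codes for one reverse-complement duplication in~\cite{BS22}. The work closest to ours is that of Yohananov and Schwartz~\cite{YS25}. They studied $A_q(n;*)_k$, the largest size of a $q$-ary code of length $n$ that corrects any number of reverse-complement, or of palindromic, duplications of length $k$. They determined it for $k=1$. For $k\geq2$ they gave a sufficient condition for two strings to have a common descendant, and deduced~\cite[Corollaries 13 and 16]{YS25} that
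\begin{equation}\label{eq:old}
A_q(n;*)_k\leq q^{k-1}\cdot\frac{q^{kq^k+k}-1}{q^k-1},
\end{equation}
so the coding capacity is $0$. Later work has restricted the errors. Sun and Ge~\cite{SG26} treat long disjoint duplications, a single duplication, and duplications of length $1$. Zabokritskiy~\cite{Z26} bounds the redundancy needed for $o(n)$ duplications, and shows that the two channels are equivalent when $k$ is even. To our knowledge, \eqref{eq:old} has not been improved.

We give a necessary and sufficient condition for having a common descendant (Theorem~\ref{th:main}). It yields explicit optimal codes and the exact value of $A_q(n;*)_k$ for all $q$, $n$, and $k\geq2$ (Corollary~\ref{cor:size}). Table~\ref{tab:summary} lists the values for $n\geq qk$. For example, when $q=4$ and $k=2$, the bound~\eqref{eq:old} is about $7.9\cdot10^{19}$, whereas the true value is $472$.

We strengthen this result in two ways. First, the number of errors need not be unlimited. For fixed $q$, every code that corrects a suitable number $O(n/\log k)$ of duplications already corrects any number of them, and this order is optimal for $n\geq 2k$ (Theorem~\ref{th:threshold}). Second, the exact solution extends to every channel that allows any collection of lengths for each of the two types, provided some length exceeds $1$ (Theorem~\ref{th:mixed}).

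Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:fixed} contains the characterization and the optimal codes. Section~\ref{sec:finite} deals with a finite number of duplications, and Section~\ref{sec:mixed} with mixed lengths and types. Section~\ref{sec:conc} states what remains open.

\begin{table}[t]
\centering
\caption{The optimal code size $A_q(n;*)_k$ for $k\geq2$ and $n\geq qk$. Reverse-complement duplication requires an even $q$.}
\label{tab:summary}
\medskip
\begin{tabular}{ccc}
\toprule
$q$ & Palindromic, or reverse complement with even $k$ & Reverse complement with odd $k$\\
\midrule
$2$ & $2^k+2k$ & $2^k$\\[2pt]
$4$ & $4^k+4k\,3^k+12k^2\,2^k+24k^3$ & $4^k+4k\,2^k$\\[2pt]
any & $\displaystyle\sum_{m=0}^{q-1}\frac{q!}{(q-m)!}\,k^m(q-m)^k$ &
$\displaystyle\sum_{m=0}^{q/2-1}\frac{(q/2)!}{(q/2-m)!}\,(2k)^m(q-2m)^k$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

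Our notation mostly follows~\cite{YS25}. The alphabet is $\Z_q$, with $q\geq2$. A string $x=x_0x_1\dots x_{n-1}$ has length $\abs{x}=n$, and $x^R$ is its reverse. For $S\subseteq\Z_q$, the set of finite strings over $S$ is $S^*$. A \emph{$k$-factor} is a string of $k$ consecutive letters; $k$-prefixes and $k$-suffixes are defined accordingly. Whenever complements are used, $q$ is even and $a\mapsto\overline a$ is an involution of $\Z_q$ without fixed points, applied to strings letter by letter.

Put $\theta(v)=v^R$ in the palindromic channel, and $\theta(v)=\overline v^R$ in the reverse-complement channel. In both, $\theta(uv)=\theta(v)\theta(u)$ and $\theta(\theta(v))=v$. A \emph{duplication of length $k$} is a step
\[
uvw\der uv\,\theta(v)\,w,\qquad \abs{v}=k.
\]
We write $\der^t$, $\der^{\leq t}$, and $\der^*$ for exactly $t$, at most $t$, and any number of steps. The sets of \emph{descendants} of $x$ are $D^t(x)=\set{y: x\der^t y}$ and $D^*(x)=\set{y:x\der^*y}$. We constantly use the fact that a derivation can be carried out inside a longer string: if $x\der^t y$, then $uxw\der^t uyw$.

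\begin{definition}
Let $t$ be a non-negative integer or $*$. An \emph{$(n,M;t)$ code} is a set $C\subseteq\Z_q^n$ of size $M$ such that the sets $D^t(c)$, $c\in C$, are pairwise disjoint. The largest possible $M$ is $A_q(n;t)_k$, and a code of this size is \emph{optimal}.
\end{definition}

No duplication applies to a string shorter than $k$, so $A_q(n;*)_k=q^n$ for $n<k$. We assume $n\geq k$ from now on. Then $A_q(n;t)_k$ is non-increasing in $t$, and is at least $A_q(n;*)_k$.

Let $\alpha(x)$ be the string obtained from $x$ by complementing the letters in odd positions. This is a length-preserving involution, and it relates the two channels.

\begin{lemma}[{\cite[Theorem 4.1]{Z26}}]\label{lem:alt}
Let $k$ be even. Then $x\der y$ by a reverse-complement duplication of length $k$ if and only if $\alpha(x)\der\alpha(y)$ by a palindromic duplication of length $k$.
\end{lemma}

Indeed, a letter and its copy occupy positions of opposite parity, and inserting an even number of letters preserves the parities of the old positions. Thus, in Sections~\ref{sec:fixed} and~\ref{sec:finite} we may, and do, assume that
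\begin{center}
$k\geq2$, and the channel is either palindromic, or reverse-complement with $k$ odd.
\end{center}
The results for reverse-complement duplication of even length are obtained from the palindromic ones by applying $\alpha$.

The \emph{class} of a letter $a$ is $\set{a,\theta(a)}$. We denote its size by $s$, so $s=1$ in the palindromic channel and $s=2$ in the other. We write $\cl{u}$ for the union of the classes of the letters of $u$. Clearly, $u\der^*u'$ implies $\cl{u}=\cl{u'}$.

\section{Duplication of Length $k\geq2$}\label{sec:fixed}

We first identify the information that no duplication can destroy. We then show that all other information can be destroyed, and read off the optimal codes. We count duplications along the way, for use in Section~\ref{sec:finite}.

\subsection{Common Descendants}

\begin{definition}\label{def:profile}
Position $i$ of $x$ is \emph{fresh} if $x_i\notin\cl{x_0\dots x_{i-1}}$. Let $\abs{x}\geq k$, and let $i_1<\dots<i_m$ be the fresh positions of $x$ that are at least $k$. The \emph{profile} of $x$ is
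\[
\pi(x)=\bigl(x_0\dots x_{k-1};\ (x_{i_1},i_1\bmod k),\dots,(x_{i_m},i_m\bmod k);\ \abs{x}\bmod k\bigr).
\]
\end{definition}

\begin{example}
In the palindromic channel with $q=4$ and $k=2$, the strings $0100\underline31\underline20$ and $01\underline30\underline20$ both have the profile $(01;(3,0),(2,0);0)$. The fresh positions after the $2$-prefix are underlined.
\end{example}

\begin{lemma}\label{lem:inv}
If $\abs{x}\geq k$ and $x\der^*y$, then $\pi(x)=\pi(y)$.
\end{lemma}

\begin{proof}
A duplication inserts letters after the $k$-prefix. Each inserted letter is in the class of an earlier letter, so it is not fresh, and it does not affect which of the old letters are fresh. Every old letter moves by $0$ or $k$ positions, and the length grows by $k$.
\end{proof}

The converse requires some control over the suffix of a descendant. The next lemma is the two-step derivation of~\cite[Lemma 2]{BS22}, with factors in place of single letters. We refer to it as \emph{skipping $g$ while keeping $f$}.

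\begin{lemma}\label{lem:skip}
Suppose $\abs{pf}\geq k$, $\abs{g}$ is even, and $\abs{f}+\abs{g}/2\leq k$. Then $pfg\der^2p'f$ for some $p'$ with $\abs{p'}\geq\abs{p}$, where the final copy of $f$ consists of inserted letters.
\end{lemma}

\begin{proof}
Write $g=bc$ with $\abs{b}=\abs{c}$, and let $v$ be the suffix of $pf$ of length $k-\abs{b}$. Then $f$ is a suffix of $v$. Duplicating $vb$, and then $\theta(v)c$, gives
\[
vbc\der vb\,\theta(b)\theta(v)\,c\der vb\,\theta(b)\theta(v)\,c\,\theta(c)\,v.\qedhere
\]
\end{proof}

\begin{definition}
Let $\Delta\geq1$ be an integer. A string $u$ has \emph{depth at most $\Delta$} if $\abs{u}\geq k$ and every class that occurs in $u$ occurs among its last $\min\set{\abs{u},\Delta k}$ letters.
\end{definition}

The following is a quantitative form of the expressiveness argument in~\cite[Theorem 3]{BS22}; see also~\cite[Lemma 10]{YS25}. It will matter that the bound does not depend on $k$.

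\begin{lemma}\label{lem:write}
If $u$ has depth at most $\Delta$ and $w\in\cl{u}^*$, then a string ending with $w$ can be derived from $u$ by at most $(10^{\abs{w}}-1)\Delta$ duplications.
\end{lemma}

\begin{proof}
We first show that for every $a\in\cl{u}$ there is a derivation $u\der^{\leq9\Delta}u'a$, where $\cl{u'}=\cl{u}$ and $u'$ has depth at most $10\Delta$.

Write $u=pvr$, where $\abs{v}=k$, $\abs{r}\leq(\Delta-1)k$, and $v$ contains a letter from the class of $a$. Two duplications give $pv\,\theta(v)v\,r$, and $a$ occurs in the inserted factor $\theta(v)v$. If $k$ is even, the channel is palindromic, and $v^Rv$ contains $a$ in positions of both parities. We then choose an occurrence that is followed by an even number of letters. If $k$ is odd, we choose any occurrence in $\theta(v)v$, and if it is followed by an odd number of letters, we duplicate the $k$-suffix of the whole string.

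In both cases, after at most three duplications, an inserted letter $a$ is preceded by at least $k$ letters and followed by an even number of letters, fewer than $(\Delta+2)k$. By Lemma~\ref{lem:skip}, we can skip up to $2(k-1)\geq k$ of these at a time while keeping $a$. We thus reach a string $u'a$ after at most $3+2(\Delta+2)\leq9\Delta$ duplications. Its last letter is an inserted one, so all the original letters of $u$ lie in $u'$. Hence $\abs{u'}\geq k$ and $\cl{u'}=\cl{u}$. At most $9\Delta k$ letters were inserted, so $u'$ has depth at most $10\Delta$.

Now apply this to the letters of $w$ from last to first, each time working within $u'$. The total number of duplications is at most $9\Delta(1+10+\dots+10^{\abs{w}-1})$.
\end{proof}

\begin{definition}\label{def:W}
Let $W=W(q,k)$ be the least integer such that, for every $u$ of depth at most $q+4$ and every $w\in\cl{u}^*$ with $\abs{w}\leq k+q$, a string ending with $w$ can be derived from $u$ by at most $W$ duplications.
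\end{definition}

By Lemma~\ref{lem:write}, $W$ is finite. We next absorb a whole $k$-factor, using the synchronization idea of~\cite[Lemma 11]{YS25}. We also place a list of the available letters near the end, which keeps the depth bounded.

\begin{lemma}\label{lem:absorb}
Let $u$ have depth at most $q+4$, and let $v\in\cl{u}^k$. Then there is a string $z$ with
\[
u\der^{\leq W+2}z,\qquad uv\der^{\leq W+2}z,
\]
such that every letter of $\cl{u}$ occurs among the last $q+3k$ letters of $z$.
\end{lemma}

\begin{proof}
Let $B$ be a string listing each letter of $\cl{u}$ once. We have $u\der^{\leq W}u'Bv$ for some $u'$. Put $z=u'Bv\,\theta(v)\,v$. Then $u'Bv\der^2z$, and $uv\der^{\leq W}u'Bvv\der z$.
\end{proof}

The next lemma shows that factors shorter than $k$ cannot be protected either, although their length cannot be changed.

\begin{lemma}\label{lem:replace}
Let $u$ have depth at most $q+4$, and let $w,w'\in\cl{u}^r$ with $0\leq r\leq k/2$. Then there is a string $z$ of depth at most $q+3$ with
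\[
uw\der^{\leq2W+3}z,\qquad uw'\der^{\leq2W+3}z.
\]
\end{lemma}

\begin{proof}
Let $B$ be as in the previous proof, and choose any $f\in\cl{u}^{k-2r}$. We have $u\der^{\leq W}\tilde u$ for some $\tilde u$ ending with $B\,\theta(w')f$. In particular, $\tilde u$ has depth at most $q+4$. The $k$-suffix of $\tilde uw$ is $\theta(w')fw$, and duplicating it gives
\[
\tilde uw\der\tilde u\,w\,\theta(w)\theta(f)\,w'=\tilde u\,v\,w',\qquad\text{where } v=w\,\theta(w)\theta(f)\in\cl{u}^k.
\]
Let $\tilde z$ be the common descendant of $\tilde u$ and $\tilde uv$ given by Lemma~\ref{lem:absorb}, and put $z=\tilde zw'$. Then
\[
uw\der^{\leq W+1}\tilde uvw'\der^{\leq W+2}z,\qquad uw'\der^{\leq W}\tilde uw'\der^{\leq W+2}z.
\]
All letters of $\cl{u}$ occur among the last $q+3k+r\leq(q+3)k$ letters of $z$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $\abs{x},\abs{y}\geq k$. Then $D^*(x)\cap D^*(y)\neq\emptyset$ if and only if $\pi(x)=\pi(y)$. In that case, a common descendant can be reached from each of $x$ and $y$ by at most
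\[
(W+2)\left(\frac{\abs{x}+\abs{y}}{k}+4q\right)
\]
duplications.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:inv}. Assume $\pi(x)=\pi(y)$, and write
\[
x=p\,x^{(0)}a_1x^{(1)}\dots a_mx^{(m)},\qquad y=p\,y^{(0)}a_1y^{(1)}\dots a_my^{(m)},
\]
where $\abs{p}=k$, and $a_1,\dots,a_m$ are the letters in the fresh positions after $p$. Then $m<q$, and for all $j$,
\[
x^{(j)},y^{(j)}\in\cl{pa_1\dots a_j}^*,\qquad \abs{x^{(j)}}\equiv\abs{y^{(j)}}\pmod k.
\]
As in~\cite[Theorem 12]{YS25}, we read both strings from left to right, and maintain a common descendant $u$ of the two prefixes read so far. The depth of $u$ will always be at most $q+4$. Initially both prefixes, and $u$, equal $p$.

Suppose the unread parts begin with $x^{(j)}$ and $y^{(j)}$, so $\cl{u}=\cl{pa_1\dots a_j}$. Cut each of $x^{(j)}$ and $y^{(j)}$ into $k$-factors followed by a remainder. The two remainders have the same length $r<k$.

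\textbf{Step 1:} For each of the $k$-factors $v$ of $x^{(j)}$ in turn, read $v$, and replace $u$ by the common descendant of $uv$ and $u$ from Lemma~\ref{lem:absorb}. Then do the same for the $k$-factors of $y^{(j)}$.

\textbf{Step 2:} Split both remainders into parts of lengths $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$, each at most $k/2$. Read the two first parts using Lemma~\ref{lem:replace}, and then the two second parts in the same way. We do this even if the parts are empty. Now $u$ has depth at most $q+3$.

\textbf{Step 3:} If $j<m$, read $a_{j+1}$ in both strings and replace $u$ by $ua_{j+1}$, whose depth is at most $q+4$.

After $j=m$, the string $u$ is a common descendant of $x$ and $y$. We used Lemma~\ref{lem:absorb} at most $(\abs{x}+\abs{y})/k$ times, and Lemma~\ref{lem:replace} at most $2q$ times. This gives the stated bound.
\end{proof}

In particular, having a common descendant is an equivalence relation, and any two descendants of a string have a common descendant.

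\subsection{Optimal Codes}

By Theorem~\ref{th:main}, an optimal code consists of exactly one string for each profile that occurs in $\Z_q^n$. We choose the fresh positions as early as possible.

\begin{construction}\label{con:code}
Let $C$ consist of all strings
\[
p\;p_0^{\gamma_1-1}a_1\;p_0^{\gamma_2-1}a_2\;\dots\;p_0^{\gamma_m-1}a_m\;p_0^{n-k-(\gamma_1+\dots+\gamma_m)},
\]
where $0\leq m<q/s$, the letters $a_1,\dots,a_m$ lie in distinct classes, $p=p_0\dots p_{k-1}\in\Z_q^k$ avoids these classes, and $\gamma_1,\dots,\gamma_m\in\set{1,\dots,k}$ have sum at most $n-k$.
\end{construction}

\begin{theorem}\label{th:code}
The set $C$ of Construction~\ref{con:code} is an optimal $(n,\abs{C};*)$ code, and different choices of the parameters give different codewords.
\end{theorem}

\begin{proof}
The fresh positions of the displayed string after $p$ are $k-1+\gamma_1+\dots+\gamma_j$, for $1\leq j\leq m$. Its profile therefore determines all the parameters. By Lemma~\ref{lem:inv}, $C$ corrects any number of duplications.

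Let $x\in\Z_q^n$, let $i_1,\dots,i_m$ be as in Definition~\ref{def:profile}, and put $i_0=k-1$. Take $p$ to be the $k$-prefix of $x$, $a_j=x_{i_j}$, and $\gamma_j\in\set{1,\dots,k}$ congruent to $i_j-i_{j-1}$ modulo $k$. Then $\gamma_j\leq i_j-i_{j-1}$, so $\sum_j\gamma_j\leq n-k$. These parameters give a codeword with the profile of $x$. By Theorem~\ref{th:main}, no code contains two strings with the same profile, so $C$ is optimal.
\end{proof}

The second paragraph of the proof also describes a decoder. Computing $p$, $a_j$, and $\gamma_j$ from a received string takes a single pass, and by Lemma~\ref{lem:inv} it returns the parameters of the transmitted codeword.

Let $N_d(m,L)$ be the number of tuples in $\set{1,\dots,d}^m$ with sum at most $L$. By inclusion and exclusion,
\[
N_d(m,L)=\sum_{0\leq i\leq L/d}(-1)^i\binom mi\binom{L-id}{m},
\]
and $N_d(m,L)=d^m$ when $L\geq md$.

\begin{corollary}\label{cor:size}
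Let $n\geq k\geq2$. Put $s=2$ for reverse-complement duplication of odd length, and $s=1$ for reverse-complement duplication of even length and for palindromic duplication. Then
\[
A_q(n;*)_k=\sum_{m=0}^{q/s-1}N_k(m,n-k)\,(q-ms)^k\prod_{i=0}^{m-1}(q-is).
\]
For $n\geq qk/s$, the factor $N_k(m,n-k)$ equals $k^m$. For fixed $q$ and $k\to\infty$, we have $A_q(n;*)_k=(1+o(1))q^k$, uniformly in $n\geq k$.
\end{corollary}

\begin{proof}
In Construction~\ref{con:code} there are $\prod_{i<m}(q-is)$ choices for $a_1,\dots,a_m$, then $(q-ms)^k$ choices for $p$, and $N_k(m,n-k)$ choices for $\gamma_1,\dots,\gamma_m$. Lemma~\ref{lem:alt} covers reverse-complement duplication of even length. The term $m=0$ equals $q^k$, and every other term is at most $(qk)^q(q-1)^k=o(q^k)$.
\end{proof}

\section{A Finite Number of Duplications}\label{sec:finite}

We now ask how many duplications it takes to reduce the code size to the value in Corollary~\ref{cor:size}. Define
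\[
t^*_q(n)_k=\min\set{t: A_q(n;t)_k=A_q(n;*)_k}.
\]
If two strings of length $n$ have a common descendant, they reach it in the same number of steps, and both derivations can be prolonged at will. Hence, by Theorem~\ref{th:main},
\begin{equation}\label{eq:upper}
\text{every $(n,M;t)$ code with } t\geq(W+2)\left(\frac{2n}{k}+4q\right)\text{ is an $(n,M;*)$ code.}
\end{equation}
We first bound $W$, and then show that~\eqref{eq:upper} has the right order.

\subsection{The Upper Bound}

Lemma~\ref{lem:write} produces one letter at a time, at a growing cost. It is much cheaper to keep a dictionary of all short strings at the end, and to select entries from it. For a non-empty $S\subseteq\Z_q$ and an even $\ell\geq2$, let $E_\ell$ be the concatenation of all strings in $S^\ell$, in some fixed order.

\begin{lemma}\label{lem:dict}
Let $F=E_\ell^h$ with $h\geq1$, and assume $\abs{F}\leq k/2$. If $\abs{pF}\geq k$ and $w\in S^*$, then a string ending with $w$ can be derived from $pF$ by at most $(2h+8)\lceil\abs{w}/(\ell h)\rceil$ duplications.
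\end{lemma}

\begin{proof}
It suffices to show that, for $\abs{w}=\ell h$,
\begin{equation}\label{eq:chunk}
pF\der^{2h+8}p''Fw\qquad\text{with }\abs{p''}\geq\abs{p}.
\end{equation}
Indeed, a general $w$ can be padded on the left and cut into factors of length $\ell h$, which we produce by~\eqref{eq:chunk} from last to first.

Duplicating the $k$-suffix twice gives $pFgF$, with $\abs{g}=2k-\abs{F}$. Split $g$ into parts of the even lengths $2(k-\abs{F})$ and $\abs{F}$. By Lemma~\ref{lem:skip}, we can skip each part in turn while keeping the first $F$. After six duplications in all, we have $p'FF$ with $\abs{p'}\geq\abs{p}$.

Cut $w$ into $\ell$-factors $w^{(1)},\dots,w^{(h)}$. Locating $w^{(i)}$ among the entries of the $i$-th copy of $E_\ell$, we write the second $F$ as
\[
F=g^{(0)}w^{(1)}g^{(1)}\dots w^{(h)}g^{(h)},
\]
where each $\abs{g^{(i)}}$ is a multiple of $\ell$, and hence even. Skip $g^{(h)},\dots,g^{(0)}$ in this order, each time keeping the whole part of $FF$ that precedes $g^{(i)}$. Lemma~\ref{lem:skip} applies because $\abs{FF}\leq k$. This takes $2(h+1)$ duplications, and proves~\eqref{eq:chunk}.
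\end{proof}

\begin{lemma}\label{lem:W}
For fixed $q$ and $k\to\infty$, we have $W\leq(2+o(1))\,k/\log_qk$.
\end{lemma}

\begin{proof}
Let $u$ and $w$ be as in Definition~\ref{def:W}, and take $S=\cl{u}$. Put $h=\lceil\log_qk\rceil$, and let $\ell$ be the largest even integer with $q^\ell\leq k/h^4$. Then $\ell=(1-o(1))\log_qk$. For large $k$ we have $2\leq\ell\leq h$, as well as
\[
\abs{E_2}\leq2q^2\leq k/2,\qquad \abs{E_\ell^h}\leq h\ell q^\ell\leq k/h^2\leq k/2.
\]
First produce the suffix $E_2$ by Lemma~\ref{lem:write}. Next produce the suffix $E_\ell^h$ by Lemma~\ref{lem:dict} with $F=E_2$. Finally produce the suffix $w$ by Lemma~\ref{lem:dict} with $F=E_\ell^h$. The number of duplications is at most
\[
(q+4)10^{2q^2}+\frac{5k}{h^2}+(2h+8)\left\lceil\frac{k+q}{\ell h}\right\rceil=(2+o(1))\frac{k}{\log_qk}.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}

We use a Gilbert--Varshamov argument in the form of Tur\'an's theorem: a graph with $V$ vertices and $E$ edges has an independent set of size at least $V^2/(V+2E)$ (see~\cite{AS}). We bound the number of edges in two ways, according to how many original letters the two derivations share.

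\begin{lemma}\label{lem:gv}
Let $\tau>0$ and $0\leq t\leq\tau n$. Then
\[
\frac1n\log_qA_q(n;t)_k\geq1-\tau\log_q(2k)-5\tau\log_q\left(e+\frac e\tau\right)-\frac3n\log_q(n+1).
\]
\end{lemma}

\begin{proof}
We may assume $t\geq1$. Describe a derivation $x\der^tz$, with $\abs{x}=n$, by the sequence $(c_1,\dots,c_t)$, where the $i$-th copy is inserted after the first $c_i$ letters of the current string. If $c_{i+1}\leq c_i-k$, the two duplicated factors are disjoint, and replacing $(c_i,c_{i+1})$ by $(c_{i+1},c_i+k)$ does not change the outcome. Thus, the lexicographically least sequence leading from $x$ to $z$ satisfies $c_{i+1}>c_i-k$ for all $i$. Call a sequence with this property \emph{normal}. For a normal sequence, the integers $c_i+(i-1)k$ are strictly increasing and lie in $\set{1,\dots,n+2tk}$. So there are at most
\[
H=\binom{n+2tk}{t}
\]
normal sequences.

A sequence determines the set $P$ of positions of $z$ that hold the original letters of $x$. This set is a union of at most $t+1$ intervals. For every position $i\notin P$, the sequence also determines a position $j<i$ with $z_i=\theta(z_j)$, namely the final position of the letter from which $z_i$ was copied.

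Now consider all ordered pairs $x,y\in\Z_q^n$, equal or not, with $D^t(x)\cap D^t(y)\neq\emptyset$. For each pair, fix a string $z$ in the intersection and two normal sequences leading to it, with position sets $P$ and $P'$. We bound the number of pairs with $\abs{P\cap P'}=r$.

First, given the two sequences, every letter of $z$ outside $P\cap P'$ is determined by an earlier letter. So the $r$ letters in $P\cap P'$ determine $z$, and hence $x$ and $y$. There are therefore at most $H^2q^r$ such pairs.

Second, $P\cap P'$ is a union of at most $2t+1$ intervals. So $x$ and $y$ have a common subsequence of length $r$ that occupies at most $2t+1$ intervals in each of them. In each string, these intervals are described by a non-decreasing sequence of $4t+2$ endpoints from $\set{0,\dots,n}$, for which there are
\[
G=\binom{n+4t+2}{4t+2}
\]
choices. There are therefore at most $G^2q^{2n-r}$ such pairs.

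The smaller of the two bounds is at most their geometric mean, $HGq^n$. Summing over $0\leq r\leq n$ and applying Tur\'an's theorem, we get
\[
A_q(n;t)_k\geq\frac{q^n}{(n+1)HG}.
\]
Finally, $\binom ab\leq(ea/b)^b$ gives
\[
H\leq(2k)^t\left(e+\frac{en}t\right)^t,\qquad
G\leq(n+1)^2\binom{n+4t}{4t}\leq(n+1)^2\left(e+\frac{en}t\right)^{4t}.
\]
Both bounds increase with $t$, so we may replace $t$ by $\tau n$.
\end{proof}

\begin{theorem}\label{th:threshold}
Fix $q$, and consider either reverse-complement or palindromic duplication.
\begin{enumerate}
\item There are positive constants $c,c',n_0$, depending only on $q$, such that for all $k\geq2$ and $n\geq\max\set{2k,n_0}$,
\[
\frac{cn}{\log_2k}\leq t^*_q(n)_k\leq\frac{c'n}{\log_2k}.
\]
\item If $k\to\infty$ and $n/k\to\infty$, then
\[
(1-o(1))\frac{n}{\log_qk}\leq t^*_q(n)_k\leq(4+o(1))\frac{n}{\log_qk}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
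Since $W$ is finite for every $k$, Lemma~\ref{lem:W} shows that $(W+2)\log_2k/k$ is bounded over all $k\geq2$. Both upper bounds now follow from~\eqref{eq:upper} and Lemma~\ref{lem:W}.

For the lower bounds, Corollary~\ref{cor:size} gives $A_q(n;*)_k\leq q^k(qk)^q$. If $A_q(n;\lfloor\tau n\rfloor)_k$ exceeds this number, then $t^*_q(n)_k>\tau n$.

In the first part, take $\tau=c/\log_2k$. Then $\tau\leq c$ and $\tau\log_q(2k)\leq2c$. For a sufficiently small $c$ and a sufficiently large $n_0$, Lemma~\ref{lem:gv} gives
\[
A_q(n;\lfloor\tau n\rfloor)_k\geq q^{3n/4}>q^{n/2}(qn)^q\geq q^k(qk)^q.
\]
In the second part, fix $0<\delta<1$ and take $\tau=(1-\delta)/\log_qk$. Lemma~\ref{lem:gv} gives $A_q(n;\lfloor\tau n\rfloor)_k\geq q^{(\delta-o(1))n}$, whereas $q^k(qk)^q=q^{o(n)}$.
\end{proof}

\section{Duplication of Mixed Lengths and Types}\label{sec:mixed}

We return to an unlimited number of errors. Now the channel may apply palindromic duplications with lengths in a set $K^{\pal}\subseteq\N$, and reverse-complement duplications with lengths in a set $K^{\rc}\subseteq\N$. Either set may be empty or infinite. We assume that $K=K^{\pal}\cup K^{\rc}$ contains a length greater than $1$, and put
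\[
k=\min K,\qquad d=\gcd K.
\]
If $K^{\pal}=\emptyset$ and $d$ is even, Lemma~\ref{lem:alt} turns the channel into a purely palindromic one. We assume that this replacement has been made, so $K^{\pal}\neq\emptyset$ or $d$ is odd.

If $K^{\rc}=\emptyset$, the classes are the single letters and $s=1$. Otherwise they are the pairs $\set{a,\overline a}$ and $s=2$. We define $\cl{u}$ and the profile with respect to these classes, as in Definition~\ref{def:profile}, but reduce the positions and the length modulo $d$ instead of $k$.

\begin{theorem}\label{th:mixed}
In this channel, two strings of length at least $k$ have a common descendant if and only if they have the same profile. For $n\geq k$, the size of an optimal code of length $n$ that corrects any number of duplications is
\[
\sum_{m=0}^{q/s-1}N_d(m,n-k)\,(q-ms)^k\prod_{i=0}^{m-1}(q-is).
\]
\end{theorem}

\begin{proof}
Every duplication has length at least $k$ and divisible by $d$, so the proof of Lemma~\ref{lem:inv} shows that the profile is invariant.

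For the converse, we proceed from one fresh position to the next, as in Theorem~\ref{th:main}. It suffices to prove that $uw$ and $uw'$ have a common descendant whenever $\abs{u}\geq k$, $w,w'\in\cl{u}^*$, and $\abs{w}\equiv\abs{w'}\pmod d$. We are free to replace $u$, in both strings, by any of its descendants. In particular, we may make $u$ as long as we like.

We choose one allowed type of duplication, with one allowed length $h\geq2$, and take $\abs{u}\geq h$. We then arrange that, for this single rule, neither string has a fresh position after $u$.

\textbf{Case 1:} Some $h\geq2$ lies in $K^{\pal}$. If $K^{\rc}\neq\emptyset$, apply reverse-complement duplications to $u$ until it contains every letter of $\cl{u}$. If $K^{\rc}=\emptyset$, it already does.

\textbf{Case 2:} Some odd $h\geq3$ lies in $K^{\rc}$. The classes of this rule are those of the whole channel, so there is nothing to do.

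\textbf{Case 3:} Neither of the above holds. Then the only duplications of length greater than $1$ are reverse-complement ones of even length; let $h$ be such a length. Since $K^{\pal}\neq\emptyset$ or $d$ is odd, we have $1\in K$. Using duplications of length $1$, replace every letter $a$ of $u$ by $aa$ or by $a\,\overline a\,\overline a$. Now each class in $\cl{u}$ supplies two equal adjacent letters of $u$, so $\alpha(u)$ contains every letter of $\cl{u}$. Hence $\alpha(uw)$ and $\alpha(uw')$ contain no new letter after their common prefix $\alpha(u)$.

It remains to match the lengths modulo $h$. Take a finite $K_0\subseteq K$ with $\gcd K_0=d$; we may assume that we made $\abs{u}\geq\max K_0$ at the outset. Duplicating suffixes of $uw$ with lengths in $K_0$ leaves $u$ intact and extends $w$ by letters of $\cl{u}$. Sums of elements of $K_0$, with repetition, represent every multiple of $d$ modulo $h$. So we can achieve $\abs{w}\equiv\abs{w'}\pmod h$. The two strings (in Case 3, their images under $\alpha$) now have the same profile for the chosen rule. Theorem~\ref{th:main}, together with Lemma~\ref{lem:alt} in Case 3, gives a common descendant.

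The code size follows from the proofs of Theorem~\ref{th:code} and Corollary~\ref{cor:size}, with $\gamma_j\in\set{1,\dots,d}$.
\end{proof}

\begin{example}
Over the DNA alphabet, allow reverse-complement duplications of all lengths up to some $L\geq2$. Then $k=d=1$ and $s=2$. For every $n\geq2$, an optimal code has exactly $4+2\cdot4=12$ codewords. In contrast, for $L=1$ it has $4(2^n-1)$ codewords~\cite[Corollary 7]{YS25}.
\end{example}

\section{Conclusion}\label{sec:conc}

Once a duplication length greater than $1$ is allowed, the profile is exactly the information that survives reverse-complement and palindromic duplications. This gives optimal codes for any number of errors, for all alphabet sizes and code lengths. For a single duplication length $k$ and a fixed alphabet, $\Theta(n/\log k)$ errors already have the same effect as an unlimited number.

We have not determined the leading constant of this threshold. Theorem~\ref{th:threshold} places it between $1$ and $4$, in units of $n/\log_qk$. We also made no attempt to optimize the dependence on $q$ when $k$ is small. Finally, the optimal rate for $t=\tau n$ errors below the threshold remains open.

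\end{document}
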